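\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{Saito duality between Burnside rings for monomial symmetry groups and non-invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the equivariant Saito duality of Ebeling and Gusein-Zade to Newton non-degenerate polynomials with any number of monomials and to groups which also permute the variables. The parity condition of the known non-abelian version disappears once the sign $(-1)^n$ is replaced by a unit of the Burnside ring. A combinatorial condition remains. It holds in all the cases treated before, and it is necessary for invertible polynomials whose exponents have a common factor. For invertible polynomials we also prove a duality without any condition, in which characters of isotropy groups are replaced by equivariant local systems.
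\end{abstract}

\section*{Introduction}
Saito's duality \cite{Saito} relates the monodromy zeta functions of singularities which are dual in the sense of Arnold. Ebeling and Gusein-Zade \cite{EG1} lifted it to an isomorphism $D$ between the additive groups of the Burnside rings of a finite abelian group $G$ and of its character group $G^*$. Let $f$ be an invertible polynomial in $n$ variables, let $\wt f$ be its Berglund--H\"ubsch transpose \cite{BH}, and let $G=G_f$ be the group of all diagonal symmetries of $f$. They proved that the reduced equivariant zeta functions satisfy
\begin{equation}\label{old}
\wt\zeta_{\wt f}^{\,G^*}=(-1)^nD\,\wt\zeta_f^{\,G}.
\end{equation}
The critical point of $f$ need not be isolated here. A version which also records ages is given in \cite{EGenh}. In \cite[Theorem~1]{EG2}, the identity (\ref{old}) was extended to groups $G_f\rtimes S$, where $S$ permutes the variables, under two restrictions. First, $f$ is a sum of chains and loops, and no loop is reflected by $S$. Second, $S$ satisfies the \emph{parity condition}: $\dim(\CC^n)^T\equiv n \bmod 2$ for all subgroups $T\subset S$.

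Outside this setting, the classical Saito duality was related to the polar duality of polytopes in \cite{Eb}. A transposition for polynomials with any number of monomials is provided by Clarke's dual fans \cite{Clarke}. For such pairs, Harder and Lee \cite{HL} proved a duality of orbifold irregular Hodge numbers; see also \cite{Wang}. Stapledon \cite{Stap} formulated a mirror symmetry of Calabi--Yau hypersurfaces with values in the representation ring of a finite group and proved it in several cases. These statements do not give an identity in the Burnside ring, since such an identity involves the fixed point sets of all subgroups.

Here we prove the duality in the Burnside ring for Clarke's pairs with a symmetry group $G\rtimes S$ (Theorem~\ref{main}). The polynomials need not be invertible, $G$ need not be maximal, and there is no parity condition. The sign $(-1)^n$ is replaced by the equivariant Euler characteristic $\eps$ of the real representation $\RR^n$ of $S$. We need a combinatorial property of $S$, which we call being \emph{balanced}. The trivial group has it, so that, for instance, every quasihomogeneous isolated singularity with a finite diagonal group has a Saito dual on a toric orbifold. All permutation groups of sums of chains and loops have it as well, as long as no loop is reflected. In that case the result reads
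$$
\wt\zeta_{\wt f}^{\,G^*\rtimes S}=\eps\cdot D\,\wt\zeta_f^{\,G\rtimes S},
$$
and the parity condition says precisely that $\eps=(-1)^n$.

Since (\ref{old}) holds for all invertible polynomials, one would like the last identity to hold for all of them too. We show that this is false for every non-trivial finite group $S$, although the two sides always agree in the representation ring. If the exponents of $f$ have a common factor, then the identity holds if and only if $S$ is balanced. There is nevertheless an extension of (\ref{old}) to all invertible polynomials and all $S$. To obtain it, one dualizes the Milnor fibre before taking the Euler characteristic (Theorem~\ref{all}).

\section{Dual polynomials and their symmetries}\label{pairs}
Let $N$ and $\wt N$ be lattices of rank $n$ with a non-degenerate pairing $\langle\,,\rangle:N\times\wt N\to\ZZ$, not necessarily unimodular. Let $M\subset\wt N_\RR$ and $\wt M\subset N_\RR$ be the lattices dual to $N$ and to $\wt N$ respectively. The pairing $\exp(2\pi i\langle\,,\rangle)$ makes each of the finite groups
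$$
G=\wt M/N,\qquad G^*=M/\wt N
$$
the character group of the other. Thus $G$ is the subgroup of the torus $\Hom(M,\CC^*)$ on which the monomials $z^w$, $w\in\wt N$, are equal to $1$.

All fans will be finite and simplicial, with a non-zero lattice vector, the \emph{generator}, chosen on each ray. For a cone $\sigma$, let $\ZZ\sigma$ be the group spanned by its generators, and let $\Delta_\sigma$ be the convex hull of the generators and $0$.

Let $Q$ be a lattice polytope containing $0$, and let $g$ be a Laurent polynomial with exponents in $Q$. For a face $F$ of $Q$, let $g_F$ be the sum of the terms of $g$ with exponents in $F$. We call $g$ \emph{non-degenerate with respect to $Q$} if $g_F$ has no critical points in the torus whenever $0\notin F$. The following notion is that of \cite{Clarke} and \cite{HL}, except that the pairing may have a discriminant and the fans need not be quasiprojective.

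\begin{definition}
A \emph{dual pair} consists of fans $\Sigma$ in $N$ and $\wt\Sigma$ in $\wt N$ and of Laurent polynomials $f$ and $\wt f$, with exponents in $\wt N$ and in $N$ respectively, such that
\begin{enumerate}
\item[1)] $\langle v,w\rangle\ge0$ for all generators $v$ of $\Sigma$ and $w$ of $\wt\Sigma$;
\item[2)] the sets $\Delta=\bigcup_{\sigma\in\Sigma}\Delta_\sigma$ and $\wt\Delta=\bigcup_{\tau\in\wt\Sigma}\Delta_\tau$ are convex;
\item[3)] $f$ is non-degenerate with respect to $\wt\Delta$, and $\wt f$ with respect to $\Delta$.
\end{enumerate}
A \emph{group of symmetries} of the pair is a finite group $S$ which acts on $N$ and $\wt N$ and preserves the pairing, the fans, their sets of generators, $f$ and $\wt f$.
\end{definition}

The toric variety $X$ of $\Sigma$ is the union of the tori $O_\sigma=\Hom(M\cap\sigma^\perp,\CC^*)$. By 1), $f$ is a regular function on $X$, and it is invariant under $G\rtimes S$. We put $V_f=f^{-1}(c)$ for a generic $c\in\CC$. If $f$ is quasihomogeneous, one can take $c=1$.

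For a rational subspace $W\subset N_\RR$, put
$$
G(W)=(\wt M\cap W)/(N\cap W)\subset G .
$$
This is the subgroup on which the monomials $z^m$, $m\in M\cap W^\perp$, are equal to $1$. In particular, the isotropy group in $G$ of a point of $O_\sigma$ is $G_\sigma=G(\RR\sigma)$. The generators give $X$ the structure of an orbifold \cite{BCS}, whose local group along $O_\sigma$ is $(N\cap\RR\sigma)/\ZZ\sigma$. We call $X$ \emph{smooth} if all these groups are trivial. The local group of the quotient orbifold $[X/G]$ is
$$
P_\sigma=(\wt M\cap\RR\sigma)/\ZZ\sigma .
$$
It maps onto $G_\sigma$, and the kernel is the local group of $X$. The corresponding objects for $\wt f$ are denoted by $\wt X$, $\wt O_\tau$, $V_{\wt f}$, $G^*_\tau$ and $\wt P_\tau=(M\cap\RR\tau)/\ZZ\tau$.

\begin{example}\label{exinv}
Let $f=\sum_i\prod_jx_j^{E_{ij}}$ be \emph{invertible}, that is, let $E$ be a square matrix of non-negative integers with $\det E\neq0$. Take $N=\wt N=\ZZ^n$ and $\langle v,w\rangle=\sum w_iE_{ij}v_j$. Let both fans consist of the faces of the positive orthant, with the standard generators. Then $X=\wt X=\CC^n$, $G=G_f$, and $f$ forms a dual pair with its transpose $\wt f=\sum_j\prod_iy_i^{E_{ij}}$. Condition 3) holds because the exponent vectors are linearly independent; the critical points need not be isolated.

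A group $S$ of permutations of the variables which preserves $f$ also permutes the monomials of $f$, that is, the variables of $\wt f$. It is a group of symmetries of the pair. If $S$ consists of all such permutations, then $G_f\rtimes S$ is the group of all monomial matrices preserving $f$.
\end{example}

\begin{example}\label{exgen}
Let $f$ be a polynomial on $X=\CC^n$ which is non-degenerate with respect to the convex hull $\wt\Delta$ of its exponents and $0$. This holds for generic coefficients. Let $G$ be any finite diagonal group preserving $f$. Take $N$ and $\Sigma$ as above, and let $\wt N\subset M=\ZZ^n$ consist of the exponents of the $G$-invariant Laurent monomials. Triangulate the complex of faces of $\wt\Delta$ not containing $0$, using exponents of $f$ as vertices. Let $\wt\Sigma$ be the fan over this triangulation, with the vertices as generators. Then $f$ forms a dual pair with $\wt f=z^{e_1}+\dots+z^{e_n}$. If the generators of $\wt\Sigma$ are the rows of a rectangular matrix $E$, then $\wt f=\sum_j\prod_iy_i^{E_{ij}}$ in the homogeneous coordinates of $\wt X$. For $S$ one can take any group of permutations which preserves $f$, $G$ and the triangulation.
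\end{example}

For a subgroup $T\subset S$, put $n_T=\dim N_\RR^T$. If a cone $\sigma$ is $T$-invariant, the dimension of its fixed part $\sigma^T$ is the number of $T$-orbits of its generators. The pairing of $N_\RR^T$ with $\wt N_\RR^T$ is non-degenerate. Hence
$$
\dim\sigma^T+\dim\tau^T\le n_T
$$
for any two mutually orthogonal $T$-invariant cones $\sigma\in\Sigma$, $\tau\in\wt\Sigma$. Let $\Pi_T$ be the set of such pairs $(\sigma,\tau)$ for which equality holds. Orthogonal cones with $\dim\sigma+\dim\tau=n$ will be called \emph{complementary}.

\begin{definition}
The group $S$ is \emph{balanced} if, for each subgroup $T\subset S$, all pairs in $\Pi_T$ are complementary.
\end{definition}

The trivial group is always balanced.

\section{Equivariant zeta functions}
We write $\chi$ for the Euler characteristic with compact supports and $A(\Gamma)$ for the Burnside ring of a finite group $\Gamma$. A semialgebraic $\Gamma$-set $Y$ has an equivariant Euler characteristic $\chi^\Gamma(Y)\in A(\Gamma)$. It is additive and takes the value $(-1)^k[\Gamma/K]$ on $\Gamma/K\times\RR^k$. For a subgroup $\Lambda\subset\Gamma$, counting fixed points defines a ring homomorphism $\varphi_\Lambda:A(\Gamma)\to\ZZ$, the \emph{mark} at $\Lambda$. One has $\varphi_\Lambda(\chi^\Gamma(Y))=\chi(Y^\Lambda)$, and an element of $A(\Gamma)$ is determined by its marks: see \cite{tD}. In particular, the units are the elements with all marks equal to $\pm1$.

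Fix a dual pair with a group of symmetries $S$, and put
$$
\Gamma=(G\times G^*)\rtimes S .
$$
The \emph{double} of a $G\rtimes S$-invariant subset $Y\subset X$ is
$$
Y^\sharp=\coprod_{\sigma\in\Sigma}(Y\cap O_\sigma)\times P_\sigma^* .
$$
This is a $\Gamma$-set: $G$ acts on the first factor, $G^*$ acts on the second by multiplication through $G^*\to P_\sigma^*$, and $S$ acts on both. The idea of attaching to a point the characters of its isotropy group is that of the extended quotient of the second kind \cite{ABPS}. Subsets of $\wt X$ have doubles in the same way, and these are also $\Gamma$-sets.

\begin{definition}
The \emph{reduced equivariant zeta function} and the \emph{doubled zeta function} of $f$ are
\begin{align*}
\wt\zeta_f^{\,G\rtimes S}&=\chi^{G\rtimes S}(V_f)-\chi^{G\rtimes S}(X)\in A(G\rtimes S),\\
Z_f&=\chi^\Gamma(V_f^\sharp)-\chi^\Gamma(X^\sharp)\in A(\Gamma).
\end{align*}
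\end{definition}

For $X=\CC^n$ one has $\chi^{G\rtimes S}(X)=1$, and the first element is the invariant of \cite{EG1} and \cite{EG2}. It determines the classical monodromy zeta function if $f$ is quasihomogeneous and $G$ contains the monodromy transformation. We keep the name in the general case.

For orthogonal cones $\sigma$ and $\tau$, put
$$
K_{\sigma\tau}=\{z\in O_\sigma: z^w=1\text{ for }w\in\ZZ\tau\}=\Hom\big((M\cap\sigma^\perp)/\ZZ\tau,\CC^*\big),
$$
and define $\wt K_{\tau\sigma}\subset\wt O_\tau$ symmetrically. Subgroups of this kind are familiar from the skeleta of affine hypersurfaces \cite{RSTZ}. If $\sigma$ and $\tau$ are complementary, then $\sigma^\perp=\RR\tau$ and $\tau^\perp=\RR\sigma$. In this case
\begin{equation}\label{swap}
K_{\sigma\tau}=\wt P_\tau^*,\qquad \wt K_{\tau\sigma}=P_\sigma^*,
\end{equation}
and these equalities respect the actions of $G$, $G^*$ and $S$.

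We shall use the formula of Kouchnirenko and Khovanskii (\cite{Kou}, \cite{Kh}). If a Laurent polynomial $g$ on a torus $U$ of dimension $d\ge0$ is non-degenerate with respect to $Q$, then
\begin{equation}\label{kou}
\chi\big(U\setminus g^{-1}(c)\big)=(-1)^d\,d!\operatorname{vol}_d(Q)
\end{equation}
for all but finitely many $c$. The volume is normalized by the character lattice of $U$. (For such $c$, the polynomial $g-c$ has Newton polytope $Q$, and $0$ is a regular value of $(g-c)_F$ for every face $F$, including $Q$. This is the usual hypothesis of the formula.)

\begin{proposition}\label{fixed}
Let $\Lambda\subset G\rtimes S$ be a subgroup with image $T$ in $S$, and let $\sigma\in\Sigma$ be $T$-invariant. Then the sets $K_{\sigma\tau}^\Lambda$ with $(\sigma,\tau)\in\Pi_T$ are finite, and
$$
\chi\big((O_\sigma\setminus V_f)^\Lambda\big)=\sum_{\tau:\,(\sigma,\tau)\in\Pi_T}(-1)^{\dim\tau^T}\,|K_{\sigma\tau}^\Lambda| .
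$$
\end{proposition}

\begin{proof}
Put $L=M\cap\sigma^\perp$ and $Q=\wt\Delta\cap\sigma^\perp$. By condition 1), $Q$ is a face of $\wt\Delta$, and it is the union of the simplices $\Delta_\tau$ with $\tau\subset\sigma^\perp$. The restriction of $f$ to $O_\sigma$ is $f_Q$, which is non-degenerate with respect to $Q$.

Let $\pi:L_\RR\to L_\RR^T$ be the averaging over $T$. The identity component $U$ of the group $O_\sigma^T$ is a torus of dimension $d=n_T-\dim\sigma^T$ with character lattice $\pi(L)$. The set $O_\sigma^\Lambda$ is empty or a coset of $O_\sigma^T$. Let $Y$ be one of its components. We identify $Y$ with $U$ by a translation. Then $f|_Y$ is a Laurent polynomial with exponents in $\pi(Q)=Q^T$.

We claim that it is non-degenerate with respect to $\pi(Q)$. Let $F'$ be a face of $\pi(Q)$ with $0\notin F'$. Then $F=Q\cap\pi^{-1}(F')$ is a $T$-invariant face of $Q$ with $0\notin F$, and $(f|_Y)_{F'}=f_F|_Y$. The function $f_F$ on $O_\sigma$ is $\Lambda$-invariant, so its differential at a point of $Y$ is a non-zero invariant covector. Such a covector does not vanish on the space of invariant vectors, which is the tangent space of $Y$. This proves the claim. By (\ref{kou}),
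$$
\chi(Y\setminus V_f)=(-1)^d\,d!\operatorname{vol}_d(Q^T).
$$

A point of $Q^T$ lies in the relative interior of a unique cone of $\wt\Sigma$, and this cone is $T$-invariant. Hence $Q^T$ is triangulated by the sets $\Delta_\tau^T$, where $\tau\subset\sigma^\perp$ is $T$-invariant. Those of dimension $d$ correspond to the pairs $(\sigma,\tau)\in\Pi_T$. For such a pair, let $w_1,\dots,w_d$ represent the $T$-orbits of generators of $\tau$. The vertices of the simplex $\Delta_\tau^T$ are $0,\pi(w_1),\dots,\pi(w_d)$. Therefore $d!\operatorname{vol}_d(\Delta_\tau^T)$ is the index in $\pi(L)$ of the lattice spanned by the $\pi(w_k)$. This index is the number of solutions in $Y$ of
$$
z^{w_1}=\dots=z^{w_d}=1 .
$$
The monomials $z^w$ with $w\in\ZZ\tau$ are $G$-invariant, so $z^{tw}=z^w$ on $O_\sigma^\Lambda$ for all $t\in T$. Thus the set of solutions is $Y\cap K_{\sigma\tau}$. Summation over $\tau$ and $Y$ gives the statement.
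\end{proof}

Let now $\Lambda$ be a subgroup of $\Gamma$ with image $T$ in $S$. It can have fixed points in $O_\sigma\times P_\sigma^*$ only if $\sigma$ is $T$-invariant, and it then acts on $O_\sigma$ through its image in $G\rtimes S$. Proposition~\ref{fixed}, applied to $f$ and to $\wt f$, gives
\begin{align}
\varphi_\Lambda(Z_f)&=-\sum_{(\sigma,\tau)\in\Pi_T}(-1)^{\dim\tau^T}\,\big|(K_{\sigma\tau}\times P_\sigma^*)^\Lambda\big|,\label{mark1}\\
\varphi_\Lambda(Z_{\wt f})&=-\sum_{(\sigma,\tau)\in\Pi_T}(-1)^{\dim\sigma^T}\,\big|(\wt P_\tau^*\times\wt K_{\tau\sigma})^\Lambda\big|.\label{mark2}
\end{align}

\section{Equivariant Saito duality}
For a subgroup $H\subset G$, let $\wt H\subset G^*$ be its annihilator. Let $A^\rtimes(G\rtimes S)$ be the subgroup of $A(G\rtimes S)$ spanned by the classes $[G\rtimes S/H\rtimes T]$, where $T\subset S$ and $H\subset G$ is $T$-invariant. In \cite{EG2}, the Saito duality is defined on this subgroup by
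$$
D\,[G\rtimes S/H\rtimes T]=[G^*\rtimes S/\wt H\rtimes T].
$$
For trivial $S$ this is the map in (\ref{old}). In our setting other isotropy groups occur. We therefore restate the duality as an equality of doubles, which makes sense for all elements.

The double of a finite $G\rtimes S$-set $Y$ is the $\Gamma$-set
$$
Y^\sharp=\{(y,\rho): y\in Y,\ \rho\in(G_y)^*\},
$$
where $G_y$ is the isotropy group of $y$ in $G$. This defines an additive map $a\mapsto a^\sharp$ from $A(G\rtimes S)$ to $A(\Gamma)$. It is injective, since $Y^\sharp/G^*=Y$. There is a similar map from $A(G^*\rtimes S)$ to $A(\Gamma)$. All three rings are $A(S)$-modules through the projections onto $S$, and both maps are $A(S)$-linear.

\begin{proposition}\label{double}
Let $a\in A(G\rtimes S)$ and $b\in A(G^*\rtimes S)$. Then $a^\sharp=b^\sharp$ if and only if $a\in A^\rtimes(G\rtimes S)$ and $b=Da$.
\end{proposition}

\begin{proof}
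Let $K\subset G^*\rtimes S$ be a subgroup with image $T$ in $S$, and write $K\cap G^*=\wt H$. The double of $G^*\rtimes S/K$ is the transitive set $\Gamma/(H\rtimes K)$. For $K=\wt H\rtimes T$ it equals $\Gamma/((H\times\wt H)\rtimes T)$. By symmetry, this is also the double of $G\rtimes S/H\rtimes T$. Hence $(Da)^\sharp=a^\sharp$ for $a\in A^\rtimes(G\rtimes S)$.

For arbitrary $K$, the quotient of $\Gamma/(H\rtimes K)$ by $G^*$ is $G\rtimes S/H\rtimes T$. So if $a^\sharp=b^\sharp$, then $a=b^\sharp/G^*$ lies in $A^\rtimes(G\rtimes S)$. It follows that $b^\sharp=(Da)^\sharp$ and $b=Da$.
\end{proof}

If $X$ is smooth, then $P_\sigma=G_\sigma$. A decomposition of $X\setminus V_f$ into equivariant cells then shows that $Z_f=(\wt\zeta_f^{\,G\rtimes S})^\sharp$.

The sign in (\ref{old}) will be replaced by the unit
$$
\eps=\chi^S(N_\RR)\in A(S),\qquad \varphi_T(\eps)=(-1)^{n_T}.
$$
The signs $(-1)^{n_T}$ were observed in \cite[Section~5]{EG2}, where they led to the parity condition. The image of $\eps$ in the representation ring is $(-1)^n$ times the determinant character, which is the twist occurring in \cite{Stap}.

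\section{Equivariant zeta functions of dual polynomials}

\begin{theorem}\label{main}
Let $(f,\wt f)$ be a dual pair with a group of symmetries $S$.
\begin{enumerate}
\item[\rm(a)] If $S$ is balanced, then
\begin{equation}\label{new}
Z_{\wt f}=\eps\cdot Z_f .
\end{equation}
If $X$ and $\wt X$ are smooth, then {\rm(\ref{new})} is equivalent to
\begin{equation}\label{newD}
\wt\zeta_f^{\,G\rtimes S}\in A^\rtimes(G\rtimes S)\quad\text{and}\quad
\wt\zeta_{\wt f}^{\,G^*\rtimes S}=\eps\cdot D\,\wt\zeta_f^{\,G\rtimes S}.
\end{equation}
\item[\rm(b)] For any $S$, the two sides of {\rm(\ref{new})} have the same image in the representation ring of $\Gamma$.
\item[\rm(c)] Suppose that a prime $p$ divides all values of the pairing on $N\times\wt N$, and that $X$ is smooth or $p\nmid|S|$. If $S$ is not balanced, then $Z_{\wt f}\neq u\cdot Z_f$ for every unit $u$ of $A(S)$.
\end{enumerate}
\end{theorem}

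\begin{proof}
(a) Let $\Lambda\subset\Gamma$ have image $T$ in $S$. Each pair $(\sigma,\tau)\in\Pi_T$ is complementary. By (\ref{swap}), the $\Lambda$-sets attached to it in (\ref{mark1}) and in (\ref{mark2}) are both equal to $\wt P_\tau^*\times P_\sigma^*$. The two signs differ by the factor $(-1)^{n_T}$. Thus the two sides of (\ref{new}) have the same marks. The equivalence with (\ref{newD}) follows from Proposition~\ref{double} and $\eps^2=1$.

(b) The character of a permutation representation at an element $\gamma$ is the mark at $\Lambda=\langle\gamma\rangle$. Let $t$ be the image of $\gamma$ in $S$, let $T=\langle t\rangle$, and let $(\sigma,\tau)\in\Pi_T$. Then $t$ has no non-zero fixed vector in $\sigma^\perp/\RR\tau$. Let $\delta>0$ be the absolute value of the determinant of $1-t$ on this space.

The torsion subgroup of $(M\cap\sigma^\perp)/\ZZ\tau$ is $\wt P_\tau$, so the set of components of $K_{\sigma\tau}$ is $\wt P_\tau^*$. A $\gamma$-invariant component is a coset of a torus, on which $\gamma$ acts as $t$ followed by a translation. It therefore contains exactly $\delta$ fixed points. Hence
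$$
\big|(K_{\sigma\tau}\times P_\sigma^*)^\Lambda\big|=\delta\cdot\big|(\wt P_\tau^*\times P_\sigma^*)^\Lambda\big| .
$$
The real representations $\sigma^\perp/\RR\tau$ and $\tau^\perp/\RR\sigma$ of $T$ are dual to each other and hence isomorphic. So the same number is obtained for $\wt P_\tau^*\times\wt K_{\tau\sigma}$, and one concludes as in (a).

(c) By assumption $\frac1pN\subset\wt M$. For each rational subspace $W\subset N_\RR$, the $p$-torsion subgroup of $G(W)$ is therefore
\begin{equation}\label{tors}
G(W)[p]\cong(N\cap W)/p(N\cap W),
\end{equation}
which has dimension $\dim W$ over ${\mathbb F}_p$. Choose $T\subset S$ such that $\Pi_T$ contains a non-complementary pair. Among such pairs choose $(\sigma_0,\tau_0)$ with $\dim\sigma_0$ minimal, and put $H=G_{\sigma_0}$.

Regard $T$ as a subgroup of $\Gamma$. Let $\psi:A(\Gamma)\to\ZZ$ count the $T$-fixed points whose isotropy group in $G$ is exactly $H$. For $u\in A(S)$ one has $\psi(ua)=\varphi_T(u)\psi(a)$. It is thus enough to prove that $|\psi(Z_{\wt f})|<|\psi(Z_f)|$.

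The isotropy group in $G$ is $G_\sigma$ on $O_\sigma\times P_\sigma^*$, and it is $G(\tau^\perp)$ on $\wt O_\tau\times\wt P_\tau^*$. Take $\Lambda=T$ in (\ref{mark1}) and (\ref{mark2}). By Proposition~\ref{fixed}, $\psi(Z_f)$ is the part of (\ref{mark1}) with $G_\sigma=H$, and $\psi(Z_{\wt f})$ is the part of (\ref{mark2}) with $G(\tau^\perp)=H$.

No term of the first sum is zero, because $T$ fixes the unit element of $K_{\sigma\tau}\times P_\sigma^*$. Moreover, all its terms have the same sign. Indeed, the $T$-lattice $N\cap\RR\sigma$ has a basis permuted by $T$ if $X$ is smooth, and otherwise $p\nmid|T|$. In both cases reduction modulo $p$ preserves the dimension of the space of invariants. By (\ref{tors}), the number
$$
\dim\tau^T=n_T-\dim\sigma^T=n_T-\dim_{{\mathbb F}_p}H[p]^T
$$
is the same for all terms.

The second sum contains only complementary pairs. For a non-complementary pair with $G(\tau^\perp)=H$, (\ref{tors}) would give $\dim\sigma<\dim\tau^\perp=\dim\sigma_0$, contrary to the choice of $\sigma_0$. A complementary pair has $G(\tau^\perp)=G_\sigma$. By (\ref{swap}), each term of the second sum therefore occurs in the first sum up to sign. The first sum also contains the term of $(\sigma_0,\tau_0)$. This proves the inequality.
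\end{proof}

\begin{remark}
The divisibility assumption in (c) cannot simply be omitted. If $\Gamma$ is cyclic, then (b) implies (\ref{new}). This applies to the unimodular pair $X=\wt X=\CC^*$, $f=\wt f=0$, with the unbalanced group generated by $z\mapsto z^{-1}$. Without the assumption, (\ref{mark1}) and (\ref{mark2}) decide each given case, but we do not have a simpler criterion.
\end{remark}

For diagonal groups no condition is left. Take $S$ trivial and pass to the quotient by $G$ in (\ref{new}). The set $\wt P_\tau^*/G$ has as many elements as the local group of $\wt X$ along $\wt O_\tau$. We obtain the following extension of (\ref{old}).

\begin{corollary}\label{abelian}
Let $f$ be a polynomial on $\CC^n$ with a finite diagonal group $G$, and let $(\wt X,\wt f)$ be its transpose, as in Example~\ref{exgen}. Let $m_\tau$ be the order of the local group of $\wt X$ along $\wt O_\tau$. Then
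$$
-\sum_{\tau\in\wt\Sigma}m_\tau\,\chi\big((\wt O_\tau\setminus V_{\wt f})/G^*\big)\,[G^*/G^*_\tau]=(-1)^nD\,\wt\zeta_f^{\,G}.
$$
If $\wt X$ is smooth, the left-hand side is $\wt\zeta_{\wt f}^{\,G^*}$.
\end{corollary}

\begin{remarks}
{\bf 1.} The corollary holds for every quasihomogeneous polynomial with an isolated critical point, even if its coefficients are not generic. Indeed, the marks of $\wt\zeta_f^{\,G}$ are, up to sign, the Milnor numbers of the restrictions of $f$ to fixed subspaces. They depend only on the weights \cite{MO}, so they do not change under a small perturbation of the coefficients.

{\bf 2.} Let $f=x_1^4+\lambda x_1^2x_2^2+x_2^4$ with $\lambda\ne0,\pm2$, and let $G$ be its diagonal group, of order $8$. Using all three monomials, one gets the function $\wt f=y_1^4y_2^2+y_2^2y_3^4$ on $\wt X=T^*{\mathbb P}^1$. If $H_j$ is generated by the change of sign of $x_j$, then
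\begin{align*}
\wt\zeta_f^{\,G}&=-2[G/\langle e\rangle]+[G/H_1]+[G/H_2]-1,\\
\wt\zeta_{\wt f}^{\,G^*}&=-2+[G^*/\wt H_1]+[G^*/\wt H_2]-[G^*/\langle e\rangle].
\end{align*}
The term $-2$ in the second line comes from the zero section.
\end{remarks}

\section{Invertible polynomials with permutation symmetries}
Let $f$, $\wt f$, $G=G_f$ and $S$ be as in Example~\ref{exinv}. The cones of $\Sigma$ correspond to the sets of variables of $f$, and the cones of $\wt\Sigma$ to the sets of its monomials. Two cones $\sigma$ and $\tau$ are orthogonal if no variable of $\sigma$ occurs in a monomial of $\tau$.

A \emph{matching} is a bijection which assigns to each monomial of $f$ a variable occurring in it. \emph{Chains} and \emph{loops} are the invertible polynomials
$$
x_1^{p_1}x_2+\dots+x_{m-1}^{p_{m-1}}x_m+x_m^{p_m}
\quad\text{and}\quad
x_1^{p_1}x_2+\dots+x_{m-1}^{p_{m-1}}x_m+x_m^{p_m}x_1
$$
with $p_i\ge1$. An invertible polynomial with an isolated critical point and without terms of degree at most two is a sum of chains and loops in disjoint sets of variables \cite{KS}. We say that a loop is \emph{reflected} by $S$ if all its exponents are equal to $1$ and some element of $S$ maps it to itself, reversing the cyclic order.

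\begin{proposition}\label{match}
If there is an $S$-equivariant matching, then $S$ is balanced. Such a matching exists in the following cases:
\begin{enumerate}
\item[\rm1)] the expansion of $\det E$ has a unique term of largest absolute value;
\item[\rm2)] $f$ is a sum of chains and loops, and no loop is reflected by $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\sigma,\tau)\in\Pi_T$. An equivariant matching sends $\tau$ to a $T$-invariant set of variables disjoint from $\sigma$. Together these two sets have $n_T$ orbits, so they contain all the variables. Hence $\sigma$ and $\tau$ are complementary.

Matchings correspond to the non-zero terms of $\det E$, and $S$ preserves the absolute values of these terms. This gives 1). In case 2), $S$ permutes the summands. A chain has one matching. A loop has two, with terms of absolute values $p_1\cdots p_m$ and $1$. If these values differ, choose the first matching. Otherwise the two matchings correspond to the two cyclic orders. Choose one of them for one loop in each $S$-orbit, and transport it by $S$.
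\end{proof}

\begin{corollary}\label{inv}
Let $f$ be an invertible polynomial, and let $S$ be a group of permutations preserving it.
\begin{enumerate}
\item[\rm(a)] The duality {\rm(\ref{newD})} holds if $S$ is balanced, in particular in both cases of Proposition~\ref{match}.
\item[\rm(b)] If the entries of $E$ have a common factor greater than $1$, then {\rm(\ref{newD})} holds if and only if $S$ is balanced.
\item[\rm(c)] Suppose that $S$ is balanced and that $f$ has positive weights and an isolated critical point at the origin. Then $\eps$ can be replaced by $(-1)^n$ in {\rm(\ref{newD})} if and only if $S$ satisfies the parity condition.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are special cases of Theorem~\ref{main}. By Proposition~\ref{double}, $D$ is injective and $A(S)$-linear. So the replacement in (c) is possible if and only if $(\eps-(-1)^n)\,\wt\zeta_f^{\,G\rtimes S}=0$. The mark of $\wt\zeta_f^{\,G\rtimes S}$ at $T\subset S$ is, up to sign, the Milnor number of the restriction of $f$ to $(\CC^n)^T$, which is not zero. Hence the product vanishes if and only if $n_T\equiv n\bmod 2$ for all $T$.
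\end{proof}

Part (a) contains \cite[Theorem~1]{EG1} and \cite[Theorem~1]{EG2}. Whether $S$ is balanced does not depend on the diagonal group. In the cases of Proposition~\ref{match}, the identity (\ref{new}) therefore holds also for every $S$-invariant subgroup of $G_f$, with the transpose of Example~\ref{exgen}.

\begin{example}
Let $m\ge2$, and let $S$ permute $x_1,\dots,x_m$ transitively in
$$
f=(x_1\cdots x_m)^2+x_0^2\,(x_1^{2m-2}+\dots+x_m^{2m-2}).
$$
This polynomial is homogeneous and equal to its transpose, and $|\det E|=4m(2m-2)^{m-1}$. One has $n_S=2$, so the variable $x_0$ and the first monomial form a pair in $\Pi_S$. This pair is not complementary, and all exponents are even. By Theorem~\ref{main}(c), the duality (\ref{newD}) fails, even with another unit of $A(S)$ in place of $\eps$. Every non-trivial finite group occurs here, acting on itself by translations. If its order is odd, the parity condition holds. Thus, unlike (\ref{old}), the theorem of \cite{EG2} does not extend to all invertible polynomials.
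\end{example}

\begin{example}
Reflected loops have to be excluded as well. Let $f=x_1x_2+x_2x_3+x_3x_1$, so that $G=\{\pm1\}$, and let $S$ be generated by a transposition $s$. One has $\chi(V_f)=2$, $\chi(V_f^{s})=0$ and $\chi(V_f^{-s})=2$, and $G$ acts freely on $V_f$. Hence $\wt\zeta_f^{\,G\times S}=[G\times S/\langle-s\rangle]-1$. This element does not lie in $A^\rtimes(G\times S)$.
\end{example}

We finish with a form of the duality which covers these examples too. The dual $G^*/\wt H=H^*$ of an orbit $G/H$ is the set of isomorphism classes of $G$-equivariant local systems of rank one on it. In this form the operation applies also to tori, where it is the familiar construction of a mirror by dualizing torus fibres \cite{SYZ}.

For $\sigma\in\Sigma$, let $\sigma'\in\wt\Sigma$ be the set of monomials of $f$ which do not vanish on the coordinate torus $O_\sigma$. These monomials define a surjective homomorphism from $O_\sigma$ to $B_\sigma=(\CC^*)^{\dim\sigma'}$. We call its fibres \emph{leaves}. They are $G$-invariant, and they are the $G$-orbits if $\sigma$ and $\sigma'$ are complementary. The Milnor fibre $V_f$ is a union of leaves.

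\begin{definition}
Let $Y\subset\CC^n$ be an $S$-invariant union of leaves. Its \emph{dual} $Y^\vee$ is the set of pairs consisting of a leaf in $Y$ and an isomorphism class of $G$-equivariant complex local systems of rank one on this leaf. The group $G^*\rtimes S$ acts on $Y^\vee$: the group $G^*$ twists the equivariant structure, and $S$ acts by transport of structure.
\end{definition}

\begin{lemma}\label{loc}
There is a canonical $G^*\rtimes S$-equivariant bijection
$$
(\CC^n)^\vee\cong\coprod_{\sigma\in\Sigma}B_\sigma\times\wt K_{\sigma'\sigma}.
$$
\end{lemma}

\begin{proof}
The torus $O_\sigma$ is the quotient of $N_\CC/\CC\sigma$ by the lattice $N/\ZZ\sigma$. Hence $G$-equivariant local systems on a leaf are the same as $\wt M/\ZZ\sigma$-equivariant local systems on its preimage in $N_\CC/\CC\sigma$. This preimage is a disjoint union of parallel affine subspaces. It is obtained by prescribing $\langle\,\cdot\,,w\rangle$ modulo $\ZZ$ for all generators $w$ of $\sigma'$. These generators are part of a basis of $\wt N$, so $\wt M/\ZZ\sigma$ permutes the subspaces transitively. The stabilizer of each of them is $(\wt M\cap\sigma'^\perp)/\ZZ\sigma$.

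The equivariant local systems of rank one are therefore classified by the characters of this stabilizer, that is, by the points of $\wt K_{\sigma'\sigma}$. Since $\wt M/\ZZ\sigma$ is abelian, the character does not depend on the choice of the subspace. So the bijection commutes with $S$. Twisting by $\alpha\in G^*$ multiplies the character by $\alpha$.
\end{proof}

The lemma makes $(\CC^n)^\vee$ an algebraic variety, with $V_f^\vee$ as a subvariety.

\begin{theorem}\label{all}
For every invertible polynomial $f$ and every group $S$ of permutations preserving it, one has
$$
\wt\zeta_{\wt f}^{\,G^*\rtimes S}=\eps\cdot\Big(\chi^{G^*\rtimes S}(V_f^\vee)-\chi^{G^*\rtimes S}\big((\CC^n)^\vee\big)\Big).
$$
If $S$ is balanced, the expression in brackets equals $D\,\wt\zeta_f^{\,G\rtimes S}$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset G^*\rtimes S$ have image $T$ in $S$. Let $B_\sigma^\circ\subset B_\sigma$ be the set on which the sum of the coordinates is different from $1$. By Lemma~\ref{loc}, the mark at $\Lambda$ of the expression in brackets is
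$$
-\sum_\sigma\chi\big((B_\sigma^\circ)^T\big)\,\chi\big(\wt K_{\sigma'\sigma}^\Lambda\big),
$$
where $\sigma$ runs through the $T$-invariant cones. By (\ref{kou}), the first factor is $(-1)^{\dim\sigma'^T}$. The set $\wt K_{\sigma'\sigma}^\Lambda$ is a disjoint union of finitely many cosets of a torus of dimension $n_T-\dim\sigma^T-\dim\sigma'^T$. So the second factor vanishes unless $(\sigma,\sigma')\in\Pi_T$.

Conversely, every pair $(\sigma,\tau)\in\Pi_T$ has $\tau=\sigma'$. Indeed, $\tau$ is a $T$-invariant subset of $\sigma'$, and it has at least as many orbits, because $\dim\sigma'^T\le n_T-\dim\sigma^T=\dim\tau^T$. The mark is therefore
$$
-\sum_{(\sigma,\tau)\in\Pi_T}(-1)^{\dim\tau^T}\,|\wt K_{\tau\sigma}^\Lambda| .
$$
By Proposition~\ref{fixed} for $\wt f$, the mark of $\wt\zeta_{\wt f}^{\,G^*\rtimes S}$ is the same sum with the signs $(-1)^{\dim\sigma^T}$. The two marks differ by the factor $(-1)^{n_T}=\varphi_T(\eps)$. This proves the formula. The last assertion follows by comparison with (\ref{newD}).
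\end{proof}

\end{document}
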